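\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times}
\usepackage[colorlinks=true]{hyperref}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\OO{\mathcal{O}}
\def\gm{\mathbb{G}_m}
\def\Spec{\mathrm{Spec}}
\def\Hom{\mathrm{Hom}}
\def\H{\mathrm{H}}
\def\Nis{\mathrm{Nis}}
\def\Sm{\mathrm{Sm}}
\def\id{\mathrm{id}}
\def\z{\mathrm{z}}
\def\tc{\tilde{\mathrm{c}}}
\def\tZ{\tilde{\mathbb{Z}}}
\def\KMW{\mathbf{K}^{\mathrm{MW}}}
\def\CH{\widetilde{\mathrm{CH}}{}}
\def\tcor{\widetilde{\mathrm{Cor}}_k}
\def\tdeg{\widetilde{\mathrm{deg}}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}(k,\Z)}
\newcommand{\sus}[1]{\mathrm{C}_*^{\mathrm{sing}}(#1)}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
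\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of cancellation for Milnor-Witt motives}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fasel and {\O}stv{\ae}r that the Tate twist is fully faithful on effective Milnor-Witt motives.
It requires neither intersection products with Cartier divisors nor an explicit homotopy for the twist map.
\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Finite Milnor-Witt correspondences, due to Calm\`es and Fasel \cite{CF}, refine Voevodsky's finite correspondences by quadratic data.
D\'eglise and Fasel \cite{DF} built from them the category $\DMt$ of effective Milnor-Witt motives.
Our purpose is to simplify the proof of the following result of Fasel and {\O}stv{\ae}r \cite{FO}, \cite[Chapter 4]{BCDFO}, which appears below as Theorem \ref{thm:main}.

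\begin{thm*}
Over an infinite perfect field $k$ of characteristic not $2$, the Tate twist induces a bijection
\[
\Hom_{\DMt}(\mathscr C,\mathscr D)\to \Hom_{\DMt}(\mathscr C(1),\mathscr D(1))
\]
for any two complexes $\mathscr C$, $\mathscr D$ of Milnor-Witt sheaves.
\end{thm*}

The prototype is Voevodsky's cancellation theorem \cite{Voe10}, and we keep its two basic ideas.
The first is a trace $\rho_n$, which turns a correspondence $X\times\gm\to Y\times\gm$ into a correspondence $X\to Y$ once $n$ is large enough.
The second is to exchange two copies of $\gm$.
The trace is easy to define on chains of correspondences, whereas the exchange is easy to understand on motives.
In \cite{FO} both are treated on chains.
This takes a theory of Chow-Witt classes of Cartier divisors, the compatibility of the trace with composition of correspondences, and a residue computation producing an explicit homotopy for the twist map.
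The proofs in \cite{AGP}, \cite{Dru} and \cite{DK}, the last of which covers Milnor-Witt correspondences, also follow Voevodsky's pattern.
Bachmann's abstract version \cite[Proposition 2.16]{Bac} needs no explicit homotopy for the twist.
In return the trace has to be a morphism in the ambient category, so the partially defined $\rho_n$ must be assembled into a single map.

We avoid both costs.
The passage from presheaves to sheaves, which has to be made in any case, shows that morphisms of motives out of a split torus over a field are computed by chains.
Applied to $\gm\times\gm$, this carries the exchange relation from motives, where it is linear algebra, to chains.
Only then do we choose $n$.
The trace therefore never has to descend to motives, to be independent of $n$, or to commute with composition by general correspondences, and it can be defined by pulling back along the curve $t\mapsto(t,t^n)$.
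As in the earlier proofs, the one deep input is the strict $\A^1$-invariance theorem.
We use no result of \cite{FO} and no other cancellation theorem.

The contribution lies in this arrangement of the proof; its ingredients have known ancestors.
The curves $t\mapsto(t,t^n)$ occur in the divisors of Voevodsky's rational functions.
Lemma \ref{lem:injective} is a case of his injectivity theorem on the affine line, see \cite{GP} and \cite{Kol} for framed and Milnor-Witt transfers.
Proposition \ref{prop:tori} is a form of the fact that contraction commutes with sheafification, compare \cite[Lecture 23]{MVW} and \cite[Proposition 2.8]{Bac}.
The use of elementary matrices in Lemma \ref{lem:twist} goes back to \cite[\S4]{Voe98}.

\subsection*{Notation}

The field $k$ is infinite and perfect of characteristic not $2$.
Schemes in $\Sm_k$ are smooth, separated, of finite type and, without loss of generality, equidimensional.
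We write $d_X$ for the dimension of $X$ and $XY$ for $X\times_kY$.
The Chow-Witt groups with support $\CH^i_T(X,\mathcal L)=\H^i_T(X,\KMW_i(\mathcal L))$ satisfy excision and are contravariant for arbitrary morphisms.
Pull-backs commute with extension of supports and with external products \cite[\S3]{CF}.

A closed subset $T\subset XY$ is \emph{admissible over $X$} if each of its irreducible components is finite and surjective over a component of $X$.
The group of finite Milnor-Witt correspondences is the colimit over such subsets
\[
\tcor(X,Y)=\varinjlim_T\CH^{d_Y}_T(XY,\omega_Y).
\]
We identify a morphism of schemes with its graph, and recall the following from \cite[\S4]{CF}.
\begin{itemize}
\item[(C1)]
Precomposition with a morphism $f$ is pull-back along $f\times 1$, and postcomposition is push-forward along $1\times f$.
Thus postcomposition with an isomorphism is transport of structure, and a correspondence supported in $XY'$, with $Y'\subset Y$ open, factors through $Y'$.
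\item[(C2)]
The external product $\alpha\times\beta$ makes $\tcor$ and the graph functor symmetric monoidal.
\item[(C3)]
We have $\tcor(X,\Spec(k))=\KMW_0(X)$, and this group is $\A^1$-invariant in $X$.
\end{itemize}
The element $\epsilon:=-\langle-1\rangle\in\KMW_0(k)$ satisfies $\epsilon^2=1$.

We also use the formal properties of motives from \cite[\S\S1.2, 3.1, 3.2]{DF}.
Nisnevich sheafification $\tilde a$ is an exact monoidal functor from Milnor-Witt presheaves to the Grothendieck category of Milnor-Witt sheaves.
It sends the representable presheaf $\tc(X)$ to $\tZ(X)$, and morphisms out of $\tZ(X)$ in the derived category compute Nisnevich hypercohomology on $X$.
The category $\DMt$ is the $\A^1$-localization of this derived category.
Each of its objects is isomorphic to an $\A^1$-local complex, i.e., one with $\A^1$-invariant hypercohomology, and morphisms into such a complex are the same in both categories.
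Moreover, $\DMt$ is a closed symmetric monoidal triangulated category with compact generators $\tZ(X)$.
The tensor product of bounded complexes of such sheaves is computed termwise, using $\tZ(X)\otimes\tZ(Y)=\tZ(XY)$.

Let $c_1\colon\gm\to\gm$ be the constant map with value $1$.
The correspondence
\[
e:=\id-c_1\in\tcor(\gm,\gm)
\]
is idempotent, with image $G:=\tZ\{1\}\subset\tZ(\gm)$.
In $\DMt$ the Tate object is $\tZ(1)\cong G[-1]$.

If $K/k$ is a finitely generated field extension, a \emph{model} of $K$ is a smooth affine variety with function field $K$.
Writing $K$ in place of a scheme in a contravariant functor means taking the colimit over its models.

\subsection*{Outline of the paper}

In \S\ref{sec:polynomials} we attach correspondences to polynomials.
The trace is constructed in \S\ref{sec:trace}, and \S\ref{sec:comparison} compares chains with morphisms of motives.
The theorem is proved in \S\ref{sec:cancellation}.

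\section{Polynomials and Milnor-Witt correspondences}
\label{sec:polynomials}

Let $W$ be $\A^1$ or $\gm$, with coordinate $t$, and trivialize $\omega_W$ by $dt$.
The correspondence $0\colon\Spec(k)\to\A^1$ is then a class $\tau\in\CH^1_{\{0\}}(\A^1)$, namely the residue of the symbol $[t]$.

\begin{defn}
Let $S\in\Sm_k$, and let $f$ be a regular function on $SW$ whose zero locus $V(f)$ is finite over $S$.
Then $V(f)$ is admissible by Krull's principal ideal theorem, and we set
\[
\z(f):=f^*\tau\in\tcor(S,W).
\]
\end{defn}

This construction commutes with base change in $S$.
It applies to any monic $f\in\OO(S)[t]$ with $W=\A^1$, and also with $W=\gm$ if $f(0)$ is a unit.

\begin{lem}
\label{lem:root}
For a morphism $a\colon S\to W$ we have $\z(t-a)=a$.
If $f=(t-a)g$ with $g(a)=c\in k^\times$, then the component of $\z(f)$ along $V(t-a)$ in the decomposition $V(f)=V(t-a)\sqcup V(g)$ is $\langle c\rangle a$.
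\end{lem}
\begin{proof}
The first claim is the base change formula \cite[Proposition 3.2]{CF} for the inclusion of the origin and the smooth morphism $t-a\colon SW\to\A^1$.
For the second, note that $\z(f)$ is the residue of $[f]$.
Where $g$ is invertible we have $[f]=[g]+\langle g\rangle[t-a]$, and $[g]$ has no residue there.
\end{proof}

\begin{lem}
\label{lem:injective}
For every $\A^1$-invariant Milnor-Witt presheaf $\mathcal F$ and every finitely generated extension $K/k$, the restriction $\mathcal F(K\gm)\to\mathcal F(K(t))$ is injective.
\end{lem}
\begin{proof}
Let $X$ be a model of $K$, let $h\in\OO(X)[t]$ be monic, and let $U\subset X\gm$ be the locus $h\neq0$.
Since $\Spec(K(t))$ is the limit of these $U$, it suffices to show that the identity of $S:=X\gm$ is $\A^1$-homotopic to a correspondence which factors through $U$.

Write $q\colon S\to X$ and $s\colon S\to\gm$ for the projections, and consider in $\OO(S)[t]$ the polynomials
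\[
g:=1+t(t-s)h,\qquad f_0:=(t-s)g,\qquad f_1:=t^3h-s.
\]
Both $f_0$ and $f_1$ are monic of degree $\deg h+3$ with constant term $-s$.
Hence $\z((1-\lambda)f_0+\lambda f_1)$ is a homotopy from $\z(f_0)$ to $\z(f_1)$ in $\tcor(S,\gm)$.
As $g(s)=1$, Lemma \ref{lem:root} gives $\z(f_0)=s+\beta$ with $\beta$ supported on $V(g)$.
So $s$ is homotopic to $\gamma:=\z(f_1)-\beta$, and $\id_S=(q\times s)\circ\Delta_S$ is homotopic to $(q\times\gamma)\circ\Delta_S$.
The latter factors through $U$ by (C1), because neither $f_1$ nor $g$ has a zero on $V(h)$.
\end{proof}

\section{A trace for Milnor-Witt correspondences}
\label{sec:trace}

For $X,Y\in\Sm_k$, let $u$ and $v$ be the coordinates on the first and the second copy of $\gm$ in $X\gm Y\gm$.
For $n\geq1$ consider the closed immersion
\[
j_n\colon XY\gm\to X\gm Y\gm,\qquad (x,y,t)\mapsto(x,t,y,t^n).
\]

\begin{lem}
\label{lem:finite}
If $T\subset X\gm Y\gm$ is admissible over $X\gm$, then $j_n^{-1}(T)$ is admissible over $X$ for $n\gg0$.
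\end{lem}
\begin{proof}
Using a finite affine cover we may assume $X=\Spec(A)$.
On $T$ the functions $v$ and $v^{-1}$ satisfy monic equations over $A[u^{\pm1}]$.
Let $n$ exceed the absolute value of every exponent of $u$ in their coefficients.
On $j_n^{-1}(T)$ we have $u=t$ and $v=t^n$, and the first equation becomes a Laurent polynomial in $t$ over $A$ whose highest coefficient is $1$.
Thus $t$ is integral over $A$, and the second equation shows the same for $t^{-1}$.
Being finite over $A[t^{\pm1}]$, the scheme $j_n^{-1}(T)$ is finite over $A$.
It is cut out of $T$ by one equation, so its components have dimension at least $d_X$ and therefore surject onto components of $X$.
\end{proof}

Identify $j_n^*\omega_{Y\gm}$ with $\omega_{Y\gm}$ by $\nu\wedge dv\mapsto\nu\wedge dt$, for $\nu$ a local section of $\omega_Y$.
If $\phi\in\tcor(X\gm,Y\gm)$ is supported on $T$ and $n$ is as in the lemma, then $j_n^*\phi\in\tcor(X,Y\gm)$.

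\begin{defn}
The \emph{trace} $\rho_n(\phi)\in\tcor(X,Y)$, for $n\gg0$, is the composite of $j_n^*\phi$ with the projection $Y\gm\to Y$.
\end{defn}

Another choice of $T$ affects only finitely many $n$.
Every identity involving $\rho_n$ is asserted for all $n$ beyond a bound depending on the correspondences which occur in it.

\begin{lem}
\label{lem:trace}
The trace is additive and satisfies:
\begin{itemize}
\item[(1)]
$\rho_n((g\times1)\circ\phi\circ(f\times1))=g\circ\rho_n(\phi)\circ f$ for every morphism of schemes $f\colon X'\to X$ and every isomorphism of schemes $g\colon Y\to Y'$;
\item[(2)]
$\rho_n(\alpha\times\phi)=\alpha\times\rho_n(\phi)$ for every $\alpha\in\tcor(X',Y')$;
\item[(3)]
$\rho_n(e)=\epsilon$.
\end{itemize}
\end{lem}
\begin{proof}
Pull-backs are additive, functorial and compatible with external products, and $j_n$ is the identity on the factors $X$ and $Y$.
By (C1) and (C2) this gives additivity, (1) and (2).

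By Lemma \ref{lem:root} we have $\id=(v-u)^*\tau$ and $c_1=(v-1)^*\tau$.
So $j_n^*$ takes them to the correspondences $\z(t^n-t)$ and $\z(t^n-1)$ from $\Spec(k)$ to $\gm$.
For a monic $f\in k[t]$, let $\tdeg(f)\in\KMW_0(k)$ be the composite of $\z(f)\colon\Spec(k)\to\A^1$ with the projection to $\Spec(k)$.
For $n\geq2$, the zero of $t^n-t$ at the origin contributes $\langle-1\rangle$ by Lemma \ref{lem:root}, whence
\[
\rho_n(\id)=\tdeg(t^n-t)-\langle-1\rangle,\qquad\rho_n(c_1)=\tdeg(t^n-1).
\]
The two degrees are equal by (C3), in view of the monic family $t^n-\lambda t-(1-\lambda)$.
This proves (3).
\end{proof}

\section{Suslin homology vs. Nisnevich hypercohomology}
\label{sec:comparison}

The following is the strict $\A^1$-invariance theorem.

\begin{thm}
\label{thm:strict}
If $\mathcal F$ is an $\A^1$-invariant Milnor-Witt presheaf, then $\H^n_{\Nis}(-,\tilde a(\mathcal F))$ is $\A^1$-invariant for all $n$.
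Moreover, $\tilde a(\mathcal F)=0$ if and only if $\mathcal F(K)=0$ for all finitely generated extensions $K/k$.
\end{thm}

The first assertion is \cite[Theorem 3.2.9]{DF}, which rests on \cite{GP}.
It implies the second, since $\mathcal F(K)$ is a Nisnevich stalk and sections of a strictly $\A^1$-invariant sheaf are determined by their values at generic points \cite[Lemma 6.4.4]{Mor}.

For $X,Y\in\Sm_k$ and $i\in\Z$ we set
\[
\H_i(X,Y):=\H_i\big(\tcor(X\Delta^\bullet,Y)\big),\qquad
[X,Y]_i:=\Hom_{\DMt}(\tZ(X)[i],\tZ(Y)).
\]

\begin{prop}
\label{prop:tori}
There are homomorphisms $\H_i(X,Y)\to[X,Y]_i$ which commute with composition and with external products by correspondences.
For every finitely generated extension $K/k$ and every $r\geq0$ they induce a bijection
\[
\H_i(K\gm^r,Y)\xrightarrow{\simeq}[K\gm^r,Y]_i.
\]
\end{prop}
\begin{proof}
Let $C:=\sus{\tc(Y)}$, so that $C_n(X)=\tcor(X\Delta^n,Y)$.
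The maps $\tc(Y)\to C_n$ are $\A^1$-homotopy equivalences and remain so after sheafification.
Hence $\tZ(Y)\to\tilde a(C)$ is invertible in $\DMt$, as in \cite[Lemma 9.15]{MVW}.
An $i$-cycle in $C(X)$ is a chain map $\tc(X)[i]\to C$, and so defines an element of $[X,Y]_i$.
This is natural in $X$ and $Y$.
It respects products because the external product $C\otimes\tc(Y')\to\sus{\tc(YY')}$ is a chain map which is the identity in degree $0$.

The homology presheaves of $C$ are $\A^1$-invariant \cite[Corollary 2.19]{MVW}.
By Theorem \ref{thm:strict} and the hypercohomology spectral sequence, $\tilde a(C)$ is $\A^1$-local.
If $I$ is a K-injective resolution of $\tilde a(C)$ by Milnor-Witt sheaves, then $[X,Y]_i=\H_i(I(X))$ and our homomorphism is induced by $C\to I$.
Let $\mathcal F$ be a homology presheaf of the cone of $C\to I$.
It is an $\A^1$-invariant Milnor-Witt presheaf with $\tilde a(\mathcal F)=0$, so it vanishes on all finitely generated extensions of $k$.
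By Lemma \ref{lem:injective}, the $\A^1$-invariant Milnor-Witt presheaf $\mathcal F(-\times\gm)$ also vanishes on them.
Induction on $r$ gives $\mathcal F(K\gm^r)=0$.
\end{proof}

\section{Cancellation for Milnor-Witt motives}
\label{sec:cancellation}

\begin{lem}
\label{lem:twist}
In $\DMt$, the twist $\sigma$ of $G\otimes G$ is equal to $1\otimes\iota$ for some endomorphism $\iota$ of $G$.
In particular, for any $\phi\colon\mathscr C\otimes G\to\mathscr D\otimes G$ we have
\[
(1\otimes\sigma)\circ(\phi\otimes1_G)\circ(1\otimes\sigma)=\phi\otimes1_G.
\]
\end{lem}
\begin{proof}
Consider the complexes, in homological degrees $1$ and $0$,
\[
\mathscr T:=\big(\tZ(\gm)\to\tZ(\A^1)\big),\qquad
\mathscr P:=\big(\tZ(\A^2\smallsetminus0)\to\tZ(\A^2)\big).
\]
We have $\mathscr T\cong G[1]$ in $\DMt$.
The evident map $\mathscr T\otimes\mathscr T\to\mathscr P$ is a quasi-isomorphism, by Mayer-Vietoris for $\A^2\smallsetminus0=\gm\A^1\cup\A^1\gm$.
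Let $m$ be the endomorphism of $\mathscr T$ induced by $t\mapsto-t$.
The twist of $\mathscr T\otimes\mathscr T$ and $1\otimes m$ correspond to the actions on $\mathscr P$ of
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
These matrices have the same determinant, so they differ by a product of elementary matrices and are joined by a path $\A^1\to\mathrm{GL}_2$.
The path defines a homotopy $\tZ(\A^1)\otimes\mathscr P\to\mathscr P$, so the two actions agree in $\DMt$.
Desuspending introduces a sign, which we absorb into $\iota$.
The last claim follows because $1\otimes1\otimes\iota$ commutes with $\phi\otimes1_G$ and $\sigma^2=1$.
\end{proof}

\begin{thm}
\label{thm:main}
The functor $\mathscr C\mapsto\mathscr C(1)$ on $\DMt$ is fully faithful.
\end{thm}
\begin{proof}
We may replace $\tZ(1)$ by $G$.
We first show that, for $Y\in\Sm_k$, $i\in\Z$ and $K/k$ finitely generated, the map
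\begin{equation}
\label{eq:generic}
[K,Y]_i\to\Hom_{\DMt}(\tZ(K)[i]\otimes G,\tZ(Y)\otimes G)
\end{equation}
is bijective.
Its target is the direct summand of $[K\gm,Y\gm]_i$ cut out by $e$ in both variables.
By Proposition \ref{prop:tori}, elements on both sides are represented by cycles, and the map is $\alpha\mapsto\alpha\times e$.
Each argument below involves finitely many chains.
We take a model $X$ of $K$ over which these chains and their relations are defined, and then take $n$ large.
By Lemma \ref{lem:trace}(1) applied to the face maps, $\rho_n$ commutes with the boundary $\partial$ on these chains.

If $\alpha\times e=\partial\theta$, then $\epsilon\alpha=\partial\rho_n(\theta)$ by Lemma \ref{lem:trace}(2) and (3).
Thus \eqref{eq:generic} is injective.

Now let $\phi\in\tcor(X\Delta^i\gm,Y\gm)$ be a cycle representing an element of the target.
Let $\phi'$ be obtained from
\[
\phi\times e\in\tcor(X\Delta^i\gm\gm,Y\gm\gm)
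\]
by exchanging the two copies of $\gm$ in both source and target.
By Lemma \ref{lem:twist}, the cycles $\phi\times e$ and $\phi'$ have the same class in $[K\gm^2,Y\gm^2]_i$.
Proposition \ref{prop:tori} with $r=2$ therefore provides a chain $\theta$ such that
\[
\phi\times e-\phi'=\partial\theta.
\]
Take the trace over the last copy of $\gm$.
We have $\rho_n(\phi\times e)=\epsilon\phi$ as before.
Up to reordering the factors in front of that copy, $\phi'$ is $e\times\phi$, so $\rho_n(\phi')=\rho_n(\phi)\times e$ by Lemma \ref{lem:trace}(1) and (2).
Hence
\[
\epsilon\phi-\rho_n(\phi)\times e=\partial\rho_n(\theta).
\]
The class of $\phi$ is thus the image of the cycle $\epsilon\rho_n(\phi)$, and \eqref{eq:generic} is surjective.

It remains to deduce that the unit $\mathscr D\to\uHom(G,\mathscr D\otimes G)$, formed in $\DMt$, is invertible for every $\mathscr D$.
Both sides are exact in $\mathscr D$ and preserve direct sums, since the objects $\tZ(X)\otimes G$ are compact.
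So we may assume $\mathscr D=\tZ(Y)$.
Let $\mathscr Q$ be an $\A^1$-local complex representing the cone of the unit.
The $\A^1$-invariant Milnor-Witt presheaves
\[
X\mapsto\Hom_{\DMt}(\tZ(X)[i],\mathscr Q)
\]
vanish on every $K$, because \eqref{eq:generic} is bijective for all $i$.
Their associated sheaves are the homology sheaves of $\mathscr Q$, and these vanish by Theorem \ref{thm:strict}.
Thus $\mathscr Q=0$.
\end{proof}

\begin{rem}
The cancellation theorem for Suslin complexes of correspondences is recovered as well.
Proposition \ref{prop:tori} with $K=k$ shows that $\iota$ is represented by a correspondence and that $\sigma\circ(e\times e)$ is $\A^1$-homotopic to $e\times\iota$.
Hence $\phi\times e$ and $\phi'$ are homologous over any $X\in\Sm_k$, for $\phi$ in the summand of $\H_i(X\gm,Y\gm)$ cut out by $e$.
The argument above then identifies this summand with $\H_i(X,Y)$.
\end{rem}

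\end{document}
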